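\documentclass[12pt]{article}
\usepackage[a4paper,textwidth=17cm,textheight=23cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}

\newcommand{\G}{\mathbb{G}}
\newcommand{\Pe}{\mathbb{P}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sc}{\mathbb{S}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dual}{^\vee}
\DeclareMathOperator{\Hom}{Hom}

\title{Optimal cohomological characterization of universal bundles of $\G(1,n)$, and its extension to all Grassmannians}
\author{Claude}
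\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arrondo and Tocino characterized the direct sums of twists of $\OO,\QQ,\ldots,S^k\QQ$ on $\G(1,n)$, for $k\le n-2$, by conditions of the form $H^j_*(F\otimes S^i\QQ)=0$. We prove that the least possible number of such conditions is $k(k+1)+n-1$, and give explicit lists of this size. We extend the characterization to all Grassmannians and to Schur functors of $\QQ$, in the exact range of $k$ in which Schur functors of $\QQ$ suffice as test bundles. Using syzygies of Schur complexes as test bundles, we also remove the bound on $k$.
\end{abstract}

\section{Introduction}

By a theorem of Horrocks \cite{Ho}, the direct sums of line bundles on $\Pe^n$ are exactly the vector bundles $F$ with $H^j_*(F)=0$ for $0<j<n$. On a Grassmannian this fails, and one has to look also at the cohomology of $F$ tensored with bundles built from the universal quotient bundle $\QQ$. Splitting criteria of this kind were found by G.~Ottaviani \cite{Ot1} and F.~Malaspina \cite{Ma} for all Grassmannians. For the Grassmannian of lines $\G(1,n)$, E.~Arrondo and F.~Malaspina \cite{AM} gave one with only $2n-3$ conditions, one in each intermediate degree.

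The next problem is to allow summands other than line bundles. E.~Arrondo and B.~Gra\~na \cite{AG} treated the sums of twists of $\OO$ and $\QQ$ on $\G(1,4)$. Then E.~Arrondo and A.~Tocino \cite{AT} characterized, for $0\le k\le n-2$, the sums of twists of $\OO,\QQ,\ldots,S^k\QQ$ on $\G(1,n)$, by a list of
\[
(k+1)(2n-4-k)+\lceil k^2/2\rceil+1
\]
conditions $H^j_*(F\otimes S^i\QQ)=0$. They also proposed extending their method to other Grassmannians. To our knowledge theirs is the strongest result of this type so far; see the survey \cite{Ot2}.

Our main result (Theorem \ref{main}) determines the shortest possible list: \textit{For $0\le k\le n-2$, a vector bundle $F$ on $\G(1,n)$ is a direct sum of twists of $\OO,\QQ,\ldots,S^k\QQ$ if and only if}
\begin{align*}
&H^j_*(F\otimes S^{2n-3-k-j}\QQ)=0 &&\text{\textit{for} } 1\le j\le n-1,\\
&H^j_*(F\otimes S^i\QQ)=H^{2n-2-j}_*(F\otimes S^i\QQ)=0 &&\text{\textit{for} } i\ge0,\ j\ge1,\ i+j\le k.
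\end{align*}
\textit{These are $k(k+1)+n-1$ conditions, and no shorter list of conditions $H^j_*(F\otimes S^i\QQ)=0$ characterizes these bundles.} Even for $k=0$ this lowers the $2n-3$ conditions of \cite{AM} to $n-1$.

We then remove the other two restrictions in \cite{AT}. Consider any Grassmannian that is not a projective space, and let $d$ be the rank of the universal subbundle. We give a splitting criterion with $2d-1$ conditions, whatever the rank of $\QQ$ (Theorem \ref{split}). For $k\le d-1$ we characterize the sums of twists of $\OO,\ldots,S^k\QQ$, and also the sums of twists of all the Schur functors of $\QQ$ with at most $k$ columns, using only Schur functors of $\QQ$ as test bundles (Theorem \ref{general} and Corollary \ref{sym}). For $k\ge d$ no such characterization exists (Proposition \ref{range}). With explicit syzygy bundles as tests, however, we obtain one for every $k$, and indeed for every finite family of Schur functors of $\QQ$ (Theorem \ref{all} and Corollary \ref{finite}).

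The idea of producing direct summands from Serre duality comes from \cite{AM} and \cite{AT}. In place of Eagon--Northcott complexes we use a version, with steps of arbitrary size, of the staircase complexes of A.~Fonarev \cite{Fo} and of W.~Donovan and E.~Segal \cite{DS}. The larger steps are what allows a few vanishings to propagate to infinitely many others.

Section 2 collects the preliminaries, and Section 3 contains the splitting criterion. The main result is proved in Section 4. Section 5 deals with arbitrary Grassmannians and Section 6 with arbitrary $k$. We end with some remarks on the limits of these results.

\section{Preliminaries}

\subsection{Notation and definitions}

We work over an algebraically closed field $\K$ of characteristic zero. Fix a vector space $V$ of dimension $n+1$, and let $\G=\G(r-1,n)$ be the Grassmannian of its $r$-dimensional quotients. In the universal sequence
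\[
0\longrightarrow\s\dual\longrightarrow V\otimes\OO\longrightarrow\QQ\longrightarrow0,
\]
$\QQ$ has rank $r$ and $\s$ has rank $d:=n+1-r$. We always assume $r,d\ge2$. We have $\dim\G=rd$, $\det\QQ=\OO(1)$ and $\omega_\G=\OO(-n-1)$. We write $H^j_*(F)=\bigoplus_{l\in\Z}H^j(F(l))$.

A \textit{weight} is a sequence of integers $\lambda=(\lambda_1\ge\dots\ge\lambda_r)$. We put $|\lambda|=\sum\lambda_t$ and denote by $\Sc_\lambda\QQ$ the associated Schur functor. Adding $l$ to all the entries of $\lambda$ twists it by $\OO(l)$. Its dual $\Sc_\lambda\QQ\dual$ has weight $(-\lambda_r,\ldots,-\lambda_1)$.

\begin{defn}
The \textit{width} of $\lambda$ is $w(\lambda)=\lambda_1-\lambda_r$. Let $\A_k$ be the class of finite direct sums of bundles $\Sc_\lambda\QQ$ with $w(\lambda)\le k$, and let $\A=\bigcup_k\A_k$.
\end{defn}

These classes are closed under twists, duals and direct summands. On $\G(1,n)$, the class $\A_k$ consists of the direct sums of twists of $\OO,\QQ,\ldots,S^k\QQ$.

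If $\Sc_\nu$ occurs in $\Sc_\lambda\otimes\Sc_\mu$, then $\nu-\mu$ is a torus weight of $\Sc_\lambda\K^r$. Therefore
\begin{equation}\label{LR}
\lambda_r\le\nu_t-\mu_t\le\lambda_1\quad\text{for all }t.
\end{equation}
In particular $\A_k\otimes\A_m\subset\A_{k+m}$.

Put $U=\K^r$, and let $R=\operatorname{Sym}(V\otimes U^*)$ be the coordinate ring of $\Hom(V,U)$. The surjective maps $V\to U$ form the frame bundle of $\QQ$, and the other maps form a set of codimension $d+1\ge2$. Hence
\begin{equation}\label{sections}
H^0(\Sc_\lambda\QQ)=(R\otimes\Sc_\lambda U)^{GL(U)}.
\end{equation}

The following standard facts are obtained by cutting a long exact sequence into short ones.

\begin{lem}\label{chase}
Let $0\to G_{m+1}\to G_m\to\dots\to G_0\to0$ be an exact sequence of sheaves, and let $\delta:H^j(G_0)\to H^{j+m}(G_{m+1})$ be the iterated connecting map. With $t$ running over $1,\ldots,m$:
\begin{description}
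\item[(i)] $\delta$ is injective if all $H^{j+t-1}(G_t)$ vanish, and surjective if all $H^{j+t}(G_t)$ vanish.
\item[(ii)] $H^j(G_1)\to H^j(G_0)$ is surjective if all $H^{j+t}(G_{t+1})$ vanish.
\item[(iii)] $H^j(G_{m+1})\to H^j(G_m)$ is injective if all $H^{j-t}(G_{m-t})$ vanish.
\end{description}
\end{lem}

\subsection{Bott's algorithm}

We use Bott's theorem in the following form (see \cite[Section 4.1]{We}). Attach to $\Sc_\lambda\QQ\otimes\Sc_\mu\s\dual$ the sequence
\[
(\lambda_1+r-1,\ \lambda_2+r-2,\ \ldots,\ \lambda_r,\ \mu_1-1,\ \ldots,\ \mu_d-d).
\]
If two entries coincide, all the cohomology vanishes. Otherwise exactly one cohomology group is nonzero. Its degree is the number of pairs of entries in which the earlier one is the smaller.

\begin{lem}\label{bott}
Let $\lambda$ and $\kappa$ be weights.
\begin{description}
\item[(i)] $H^j_*(\Sc_\lambda\QQ)=0$ if $d\nmid j$.
\item[(ii)] For $0<s<r$, $H^{sd}_*(\Sc_\lambda\QQ)\ne0$ if and only if $\lambda_{r-s}-\lambda_{r-s+1}\ge d$.
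\item[(iii)] If $\lambda_r\ge-d$, then $H^j(\Sc_\lambda\QQ)=0$ for all $j>0$.
\item[(iv)] $\Sc_\lambda\QQ$ is simple, and $\Hom(\Sc_\kappa\QQ,\Sc_\lambda\QQ)=0$ if $\kappa_1>\lambda_1$.
\end{description}
\end{lem}
\begin{proof}
For $\mu=0$ there is cohomology exactly when the numbers $\lambda_t+r-t$ avoid $-1,\ldots,-d$. It then lies in degree $sd$, where $s$ of these numbers are smaller than $-d$. This gives (i)--(iii), and shows that $H^0(\Sc_\nu\QQ)\ne0$ only if $\nu_r\ge0$.

If $\Sc_\nu\QQ$ occurs in $\Sc_\kappa\QQ\dual\otimes\Sc_\lambda\QQ$, then $\nu_r\le\lambda_1-\kappa_1$ by \eqref{LR}. If moreover $\kappa=\lambda$ and $\nu_r\ge0$, then $\nu=0$ because $|\nu|=0$, and this summand occurs once. This proves (iv).
\end{proof}

\subsection{Staircase complexes}

\begin{notation}
For a set of integers $A=\{a_1>\dots>a_r\}$ we write $E_A=\Sc_\lambda\QQ$, where $\lambda_t=a_t-r+t$, and $w(A)=w(\lambda)=a_1-a_r-r+1$.
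\end{notation}

When the integers involved are consecutive, the next statement gives the complexes of \cite{Fo} and \cite{DS}. The general case comes from replacing the Koszul complex by a pure resolution. For the related Boij--S\"oderberg theory of Grassmannians see \cite{FL}.

\begin{prop}\label{stair}
Let $B$ be a set of $r-1$ integers, and let $x_0>\dots>x_{d+1}$ be integers not in $B$. There is an exact sequence
\[
0\longrightarrow G_{d+1}\longrightarrow G_d\longrightarrow\dots\longrightarrow G_0\longrightarrow0
\]
in which $G_t$ is a nonzero direct sum of copies of $E_{B\cup\{x_t\}}$. If $B\cup\{x_0,\ldots,x_{d+1}\}$ is the interval of integers $[x_{d+1},x_0]$, then $G_0$ and $G_{d+1}$ can be taken to consist of one copy each.
\end{prop}
\begin{proof}
Let $y_0>\dots>y_{n+1}$ be the elements of $B\cup\{x_0,\ldots,x_{d+1}\}$. By \cite{EFW}, every strictly increasing sequence of $n+2$ integers is the degree sequence of a pure resolution of a finite length module over $\operatorname{Sym}V$. So there is an exact sequence on $\Pe^n$
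\[
0\longrightarrow\OO(y_{n+1})^{b_{n+1}}\longrightarrow\dots\longrightarrow\OO(y_0)^{b_0}\longrightarrow0,\qquad b_p>0.
\]
If the $y_p$ are consecutive we take the Koszul complex, for which $b_0=b_{n+1}=1$.

Let $\pi:\Pe(\QQ)\to\G$ be the projection, with tautological sequence $0\to\QQ'\to\pi^*\QQ\to\mathcal L\to0$. Here $\mathcal L$ is the pull-back of $\OO_{\Pe^n}(1)$. Write $B=\{\beta_1+r-2>\beta_2+r-3>\dots>\beta_{r-1}\}$. By the relative form of Bott's theorem, $\mathcal L^{y-r+1}\otimes\Sc_\beta\QQ'$ has no nonzero direct image if $y\in B$. Otherwise its only nonzero direct image is $E_{B\cup\{y\}}$, in degree $\#\{b\in B:b>y\}$. For $y=y_p=x_t$ this degree is $p-t$.

Pull back the exact sequence above and tensor it with $\mathcal L^{1-r}\otimes\Sc_\beta\QQ'$. The spectral sequence of direct images converges to zero. Its first page has exactly one nonzero term $G_t=E_{B\cup\{x_t\}}^{\,b_p}$ in each total degree $-t$, for $0\le t\le d+1$, and no other. Its differentials therefore define maps $G_t\to G_{t-1}$ forming an exact sequence.
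\end{proof}

We call these sequences \textit{staircases}.

\begin{example}\label{P}
Set $P_u=S^u\QQ$ for $u\ge0$, and $P_u=S^{-u-1}\QQ\dual(-1)$ for $u<0$. These are, in order, the bundles $E_{B\cup\{x\}}$ for $B=\{0,\ldots,r-2\}$. So for any integers $u_0>\dots>u_{d+1}$ there is a staircase in which $G_t$ is a sum of copies of $P_{u_t}$.
\end{example}

The syzygies of staircases will be used for the lower bounds.

\begin{lem}\label{syz}
In a staircase, let $N_j=\ker(G_j\to G_{j-1})$, where $0<j<d$. Then $N_j\notin\A$, and for every $E\in\A$:
\begin{description}
\item[(i)] $H^t(N_j\otimes E)=0$ unless $t\equiv0$ or $t\equiv j\pmod d$.
\item[(ii)] $H^{sd}(N_j\otimes E)$ injects into $H^{sd}(G_j\otimes E)$ for every $s$.
\item[(iii)] $H^j(N_j\otimes E)=0$ if $H^d(G_{d+1}\otimes E)=0$, and $H^{d+j}(N_j\otimes E)=0$ if $H^d(G_0\otimes E)=0$.
\end{description}
\end{lem}
\begin{proof}
We have exact sequences
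\[
0\to N_j\to G_j\to\dots\to G_0\to0,\qquad 0\to G_{d+1}\to\dots\to G_{j+1}\to N_j\to0.
\]
By the first, $H^t(N_j\otimes E)=0$ if $H^{t-u}(G_{j-u}\otimes E)=0$ for $0\le u\le j$. By the second, the same holds if $H^{t+u}(G_{j+1+u}\otimes E)=0$ for $0\le u\le d-j$. Now Lemma \ref{bott}(i) gives (i) and (iii), and together with Lemma \ref{chase}(iii) it gives (ii).

Suppose $N_j\in\A$. Lemma \ref{chase}(ii), applied to the first sequence tensored with $G_0\dual$, shows that $G_1\to G_0$ splits. This is impossible, since $E_{B\cup\{x_0\}}$ and $E_{B\cup\{x_1\}}$ are indecomposable and have different slopes.
\end{proof}

\section{Splitting criterion}

The criteria of \cite{Ot1}, \cite{Ma} and \cite{AM} for bundles of arbitrary rank impose a condition in each of the $rd-1$ intermediate degrees. We show that the first $d$ degrees are enough.

\begin{thm}\label{split}
A vector bundle $F$ on $\G$ is a direct sum of line bundles if and only if:
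\begin{description}
\item[(a)] $H^j_*(F\otimes\Sc_{(j,1)}\QQ\dual)=0$ for $1\le j\le d$;
\item[(b)] $H^j_*(F\otimes S^{j+1}\QQ\dual)=0$ for $1\le j\le d-1$.
\end{description}
Any splitting criterion made of conditions $H^j_*(F\otimes\Sc_\mu\QQ)=0$ has at least $d$ of them.
\end{thm}
\begin{proof}
The conditions are necessary by Lemma \ref{bott}. Assume that they hold. A minimal set of generators of $H^0_*(F)$ over $H^0_*(\OO)$ gives an exact sequence $0\to N\to L\to F\to0$, where $L$ is a sum of line bundles and $H^0_*(L)\to H^0_*(F)$ is onto. We must show that $N=0$.

Consider the staircase with $B=\{-1\}\cup\{1,\ldots,r-2\}$ and $(x_t)=(r-1,0,-2,-3,\ldots,-d-1)$. It has $G_0=\QQ\dual$, while $G_1$ is a sum of copies of $\OO(-1)$, and $G_{j+1}$ is a sum of copies of $\Sc_{(j,1)}\QQ\dual(-1)$ for $1\le j\le d$. By (a) and Lemma \ref{chase}(ii), $H^0_*(F\otimes G_1)\to H^0_*(F\otimes\QQ\dual)$ is onto. Hence so is $H^0_*(L\otimes\QQ\dual)\to H^0_*(F\otimes\QQ\dual)$. Together with (b), this shows that
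\begin{equation}\label{inj}
H^j_*(N\otimes S^j\QQ\dual)\longrightarrow H^j_*(L\otimes S^j\QQ\dual)\quad\text{is injective for }1\le j\le d.
\end{equation}
In particular the left-hand side vanishes for $1\le j<d$.

Suppose $N\ne0$. After twisting, we may assume that $H^0(N(-1))=0$ and that there is a nonzero $\sigma\in H^0(N)$. The staircase of Example \ref{P} with $u_t=-t$ gives a map
\[
\delta:H^0(M)\longrightarrow H^d(M\otimes S^d\QQ\dual(-1)),
\]
natural in the bundle $M$. It is injective for $M=N$, by Lemma \ref{chase}(i). It is zero for $M=\OO(e)$ with $e>0$, by Lemma \ref{bott}(iii). Since the generators were minimal, the image of $\sigma$ in $H^0(L)$ has nonzero components only in summands $\OO(e)$ with $e>0$. So $\delta(\sigma)$ is a nonzero element in the kernel of \eqref{inj} for $j=d$, a contradiction.

For the last assertion, $\QQ$ can only fail conditions whose degree is divisible by $d$, so a criterion must contain one of these. For $0<j<d$, take a staircase in which $G_j$ is trivial. By Lemma \ref{syz}, $N_j$ does not split, and it satisfies every condition satisfied by $\OO$ whose degree is not congruent to $j$. So every residue modulo $d$ occurs among the degrees of the conditions.
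\end{proof}

\section{Main result}

In this section $\G=\G(1,n)$, so that $r=2$ and $d=n-1$. We fix $k$ with $0\le k\le d-1$.

\subsection{Graphical representation}

Following \cite{AT}, we represent conditions by points. For $i\ge0$ and $0<j<2d$, we say that $F$ \textit{satisfies} $(i,j)$ if $H^j_*(F\otimes S^i\QQ)=0$. A set $\Sigma$ of points \textit{characterizes} $\A_k$ if the vector bundles satisfying all of $\Sigma$ are exactly those in $\A_k$.

By Serre duality, $F$ satisfies $(i,j)$ if and only if $F\dual$ satisfies $(i,2d-j)$. By Lemma \ref{bott},
\begin{equation}\label{table}
S^m\QQ\text{ fails }(i,j)\iff j=d\text{ and }i+m\ge d.
\end{equation}

\begin{defn}
Let $\Delta_k$ be the set of points $(i,j)$ and $(i,2d-j)$ with $i\ge0$, $j\ge1$ and $i+j\le k$. It consists of two triangles, with $k(k+1)$ points in all. A \textit{descending line} is a set $\{(i_1,1),\ldots,(i_d,d)\}$ with
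\[
i_1>i_2>\dots>i_d=d-k-1.
\]
\end{defn}

The list in the introduction is the union of $\Delta_k$ and the descending line $i_j=2d-k-1-j$. Figure \ref{fig} compares it with the list of \cite{AT}.

\begin{figure}[ht]
\[
\renewcommand{\arraystretch}{0.85}
\begin{array}{r|ccccccccc}
11&\bullet&\bullet&&&&&&&\\
10&\bullet&\circ&&&&&&&\\
9&\circ&\circ&\circ&&&&&&\\
8&&\circ&\circ&\circ&&&&&\\
7&&&\circ&\circ&\circ&&&&\\
6&&&&\bullet&&&&&\\
5&&&\circ&\circ&\star&\circ&&&\\
4&&\circ&\circ&&\circ&\star&&&\\
3&\circ&\circ&&\circ&&&\star&&\\
2&\bullet&&\circ&&&&&\star&\\
1&\bullet&\bullet&&&&&&&\star\\ \hline
j/i&0&1&2&3&4&5&6&7&8
\end{array}
\]
\caption{\small The case $n=7$, $k=2$. The 27 conditions of \cite{AT} are $\bullet$ and $\circ$. Our 12 are $\bullet$ and $\star$.}\label{fig}
\end{figure}

\subsection{Previous lemmas}

The first lemma propagates the vanishing along a descending line to the whole upper half of the diagram.

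\begin{lem}\label{propagate}
If $F$ satisfies $\Delta_k$ and a descending line, then it satisfies $(i,j)$ for all $i\ge0$ and $d<j<2d$.
\end{lem}
\begin{proof}
Since $r=2$, the bundle $P_{-i-1}$ of Example \ref{P} is a twist of $P_i=S^i\QQ$ for every $i\ge0$. So it suffices to prove that $H^j_*(F\otimes P_u)=0$ for all $u<0$.

Extend the decreasing sequence $i_1,\ldots,i_d$ by setting $i_j=2d-k-1-j$ for $j>d$; these numbers may be negative. We use induction on $j$. For $1\le t\le d$ we have $H^{j-t}_*(F\otimes P_{i_{j-t}})=0$, by hypothesis if $j-t\le d$ and by induction otherwise. Given $u<u'\le i_j$, consider the staircase with indices
\[
i_{j-d}>\dots>i_{j-1}>u'>u.
\]
Tensor it with $F(l)$. Then Lemma \ref{chase}(iii) gives, for every $l$,
\begin{equation}\label{step}
H^j(F\otimes P_{u'}(l))=0\ \Longrightarrow\ H^j(F\otimes P_u(l))=0.
\end{equation}

Suppose first $i_j\ge0$. For $u'=0$ and $u=-1$, \eqref{step} says that $H^j(F(l))=0$ implies $H^j(F(l-1))=0$. Serre's vanishing theorem then gives $H^j_*(F)=0$. We conclude by \eqref{step} with $u'=0$ and any $u<0$.

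Suppose now $i_j<0$. The bundles $P_{-1},\ldots,P_{i_j}$ are twists of the $S^i\QQ$ with $0\le i\le k-(2d-j)$. For these $i$ the point $(i,j)$ lies in $\Delta_k$. The remaining cases $u<i_j$ follow from \eqref{step} with $u'=i_j$.
\end{proof}

The second lemma will show that no point of $\Delta_k$ can be avoided. Put $W=V\otimes\QQ\dual$, and let $Z$ be the kernel of the natural surjection $W\to\OO$. It is a vector bundle of rank $2n+1$.

\begin{lem}\label{koszul}
Let $F=\bigwedge^pZ\otimes S^i\QQ$, with $1\le p\le d$ and $i\ge0$.
\begin{description}
\item[(i)] A point $(a,t)$ with $t\ne d$ fails for $F$ if and only if $(a,t)=(i,p)$.
\item[(ii)] If $i+p\le k$, then $F$ satisfies $(a,d)$ for all $a\le d-k-1$.
\end{description}
\end{lem}
\begin{proof}
For every $q\ge1$ there is an exact sequence
\begin{equation}\label{kos}
\textstyle 0\to\bigwedge^qZ\to\bigwedge^qW\to\dots\to W\to\OO\to0.
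\end{equation}
Let $0<t<d$. By \eqref{kos} and Lemma \ref{bott}(i), $H^t(\bigwedge^qZ\otimes\Sc_\mu\QQ)$ is the homology in degree $q-t$ of the complex $H^0(\bigwedge^\bullet W\otimes\Sc_\mu\QQ)$. By \eqref{sections}, this complex is obtained from the Koszul resolution of $\K$ over $R$ by tensoring with $\Sc_\mu U$ and taking invariants. So this group is nonzero exactly when $t=q$ and $\mu=0$.

The product $S^i\QQ\otimes S^a\QQ$ has a line bundle summand exactly when $a=i$. This proves (i) for $t<d$. Next, $F\dual$ is a twist of $\bigwedge^{2n+1-p}Z\otimes S^i\QQ$, and $2n+1-p>d$. Hence $F\dual$ satisfies all points with $t<d$, which gives (i) for $t>d$.

In case (ii) we have $p<d$. By \eqref{kos} and Lemma \ref{chase}(iii), $H^d_*(F\otimes S^a\QQ)$ injects into $H^d_*(\bigwedge^pW\otimes S^i\QQ\otimes S^a\QQ)$. The last bundle is in $\A_{p+i+a}\subset\A_{d-1}$, so this group is zero.
\end{proof}

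\subsection{The optimal characterization}

\begin{thm}\label{main}
Let $0\le k\le n-2$.
\begin{description}
\item[(a)] Fix any descending line. A vector bundle on $\G(1,n)$ is a direct sum of twists of $\OO,\QQ,\ldots,S^k\QQ$ if and only if it satisfies that line and $\Delta_k$.
\item[(b)] Every set $\Sigma$ that characterizes these bundles contains $\Delta_k$ and $(n-k-2,n-1)$. For each $j=1,\ldots,n-2$, it also contains a point outside $\Delta_k$ of the form $(i,j)$ or $(i,n-1+j)$.
\end{description}
In particular, the least number of conditions in such a characterization is $k(k+1)+n-1$.
\end{thm}
\begin{proof}
(a) The conditions are necessary by \eqref{table}. Conversely, suppose that $F$ satisfies them. By Lemma \ref{propagate} it satisfies all points with $j>d$. Hence $F\dual$ satisfies all points with $j<d$, as well as $(d-k-1,d)$ and $\Delta_k$. So Lemma \ref{propagate} also applies to $F\dual$.

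We conclude that $F$ satisfies $(d-k-1,d)$ and all points with $j\ne d$. These conditions imply $F\in\A_k$ by the main theorem of \cite{AT}, whose hypotheses are among them. Alternatively one can use the case $r=2$ of Theorem \ref{general} below, whose proof does not depend on this section.

(b) Since $S^k\QQ$ satisfies $\Sigma$, \eqref{table} shows that every $(a,d)\in\Sigma$ has $a\le d-k-1$. Since $S^{k+1}\QQ$ does not satisfy $\Sigma$, we get $(d-k-1,d)\in\Sigma$.

Let $p\ge1$ and $i+p\le k$. By Lemma \ref{koszul}, the bundle $\bigwedge^pZ\otimes S^i\QQ$ fails $(i,p)$, so it is not in $\A_k$. It satisfies every other point of $\Sigma$. Hence $(i,p)\in\Sigma$. The dual bundle shows that $(i,2d-p)\in\Sigma$. Thus $\Delta_k\subset\Sigma$.

Finally fix $0<j<d$, and put $m=|k+1-j|$. Considering the cases $j\le k+1$ and $j>k+1$ separately, one gets
\[
0\le m<d,\qquad -k-1\le m-j\le k,\qquad k<m+j<2d-k.
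\]
Take the staircase of Example \ref{P} with $u_t=m-t$. Then $G_0\in\A_m$, $G_j\in\A_k$ and $G_{d+1}\in\A_{d-m}$. Its syzygy $N_j$ is not in $\A_k$, so it fails some point of $\Sigma$. By Lemma \ref{syz}(i) and (ii), this point has the form $(i,j)$ or $(i,d+j)$.

We now apply Lemma \ref{syz}(iii) and \eqref{table}. In the first case $i\ge m$, so $i+j>k$. In the second case $i\ge d-m$, so $i+(d-j)>k$. In neither case is the point in $\Delta_k$.

Altogether $\Sigma$ has at least $k(k+1)+1+(d-1)$ points, which is the number used in (a).
\end{proof}

\begin{example}
A vector bundle $F$ on $\G(1,3)$ splits if and only if $H^1_*(F\otimes S^2\QQ)=H^2_*(F\otimes\QQ)=0$. On $\G(1,4)$, it is a direct sum of twists of $\OO$ and $\QQ$ if and only if
\[
H^1_*(F)=H^5_*(F)=H^1_*(F\otimes S^3\QQ)=H^2_*(F\otimes S^2\QQ)=H^3_*(F\otimes\QQ)=0.
\]
For this class, \cite{AG} uses ten conditions and \cite{AT} uses eight.
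\end{example}

\section{Arbitrary Grassmannians}

We return to arbitrary $r,d\ge2$. As suggested in \cite[Section 5.2]{AT}, we join $H^0$ to $H^{rd}$ by gluing $r$ staircases. For $r>2$ the resulting map passes through several intermediate groups that need not vanish. The point is to choose a weight for which it survives all of them.

\subsection{Serre extensions}

Throughout this subsection $F$ is a vector bundle such that
\begin{equation}\label{band}
H^j_*(F\otimes\Sc_\mu\QQ)=0\quad\text{whenever }d\nmid j\text{ and }w(\mu)\le d-1.
\end{equation}

\begin{notation}
Let $A=\{a_1>\dots>a_r\}$ have $w(A)\le d$, that is, $a_1-a_r\le n$. For $0\le s\le r$ put
\[
A^{(s)}=\{a_{s+1}>\dots>a_r>a_1-n-1>\dots>a_s-n-1\},\qquad M_s(A)=H^{sd}(F\otimes E_{A^{(s)}}).
\]
Then $E_{A^{(0)}}=E_A$ and $E_{A^{(r)}}=E_A\otimes\omega_\G$. For $0<s<r$, the weight $\mu$ of $E_{A^{(s)}}$ satisfies
\begin{equation}\label{gap}
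w(\mu)\le d,\qquad\mu_{r-s}-\mu_{r-s+1}=d-w(A).
\end{equation}
Let $a_s^+$ be the smallest integer above $a_s$ that is not in $A$, and $a_s^-$ the largest integer below $a_s$ that is not in $A$. Let $A_s^\pm$ be obtained from $A$ by replacing $a_s$ with $a_s^\pm$. Note that $w(A_s^\pm)\le w(A)+1$.
\end{notation}

\begin{lem}\label{serre}
Let $w(A)\le d-1$. There are maps $\delta_s:M_{s-1}(A)\to M_s(A)$, for $1\le s\le r$, such that:
\begin{description}
\item[(i)] $\delta_s$ is injective if $M_{s-1}(A_s^-)=0$, and surjective if $M_s(A_s^+)=0$.
\item[(ii)] If $\delta_r\circ\dots\circ\delta_1\ne0$, then $E_A\dual$ is a direct summand of $F$.
\end{description}
\end{lem}
\begin{proof}
The set $B=A^{(s-1)}\setminus\{a_s\}$ lies in the interior of the interval $[a_s-n-1,a_s]$. Let $x_0>\dots>x_{d+1}$ be the other integers of this interval. The corresponding staircase has $G_0=E_{A^{(s-1)}}$, $G_{d+1}=E_{A^{(s)}}$ and $G_1,\ldots,G_d\in\A_{d-1}$. We tensor it with $F$ and let $\delta_s$ be the connecting map.

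Since $a_1-a_r\le n-1$, we have $a_s^-\ge a_r-1>a_1-n-1$ and $a_s^+-n-1\le a_1-n<a_r$. Hence $x_1=a_s^-$ and $x_d=a_s^+-n-1$. In other words,
\[
B\cup\{x_1\}=(A_s^-)^{(s-1)},\qquad B\cup\{x_d\}=(A_s^+)^{(s)}.
\]
Now (i) follows from \eqref{band} and Lemma \ref{chase}(i).

For (ii) we argue as in \cite{AM} and \cite{AT}. The composition
\[
\delta:\Hom(E_A\dual,F)\longrightarrow H^{rd}(F\otimes E_A\otimes\omega_\G)
\]
is defined for every vector bundle $F$ and is natural in $F$. Let $\delta(\alpha)\ne0$. By Serre duality there is $\beta:F\to E_A\dual$ with $\beta_*\delta(\alpha)\ne0$. As $\beta_*\delta(\alpha)=\delta(\beta\alpha)$, the endomorphism $\beta\alpha$ is nonzero. It is invertible because $E_A\dual$ is simple.
\end{proof}

\subsection{The characterization}

Up to a twist there are finitely many weights of bounded width, so the following list of conditions is finite.

\begin{thm}\label{general}
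Let $0\le k\le d-1$. A vector bundle $F$ on $\G$ belongs to $\A_k$ if and only if:
\begin{description}
\item[(a)] $H^j_*(F\otimes\Sc_\mu\QQ)=0$ whenever $0<j<rd$, $d\nmid j$ and $w(\mu)\le d-1$;
\item[(b)] $H^{sd}_*(F\otimes\Sc_\mu\QQ)=0$ whenever $0<s<r$, $w(\mu)\le d$ and $\mu_{r-s}-\mu_{r-s+1}=d-k-1$.
\end{description}
\end{thm}
\begin{proof}
Let $w(\lambda)\le k$, and let $\mu$ be as in (b). By \eqref{LR}, every summand $\Sc_\nu\QQ$ of $\Sc_\lambda\QQ\otimes\Sc_\mu\QQ$ has $\nu_{r-s}-\nu_{r-s+1}\le d-1$. So the conditions are necessary by Lemma \ref{bott}.

Conversely, let $F\ne0$ satisfy them. They pass to direct summands, so by induction on the rank it is enough to find a summand $E_A\dual$ with $w(A)\le k$. Condition (a) is \eqref{band}. By (b) and \eqref{gap},
\begin{equation}\label{wall}
M_s(A)=0\quad\text{if }0<s<r\text{ and }w(A)=k+1.
\end{equation}

\textit{Claim. Let $0<s<r$, $w(A)\le k$ and $M_s(A)\ne0$. Then there is $C=\{c_1>\dots>c_r\}$ with $w(C)\le k$, $M_1(C)\ne0$, $c_1\ge a_1$, and $c_t=a_t$ for all $t>s$.}

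We use induction on $s$, the case $s=1$ being trivial. Consider the sets $D=\{d_1>\dots>d_r\}$ with $w(D)\le k$, $M_s(D)\ne0$, $d_1\ge a_1$, and $d_t=a_t$ for $t>s$. There are finitely many, because $d_r=a_r$, and $A$ is one of them. Choose $D$ with the largest sum of elements. Then $M_s(D_s^+)=0$, by this choice if $w(D_s^+)\le k$ and by \eqref{wall} otherwise. Lemma \ref{serre}(i) gives $M_{s-1}(D)\ne0$. The induction hypothesis applied to $D$ proves the claim.

\smallskip
There is a set $A$ with $w(A)\le k$ and $M_1(A)\ne0$. Indeed, take $E_A=\OO(l)$, with $l$ minimal such that $H^0(F(l))\ne0$. Then $E_{A_1^-}=\OO(l-1)$, so $\delta_1$ is injective.

Among all sets $A$ with $w(A)\le k$ and $M_1(A)\ne0$, choose one for which
\[
v(A)=(a_1-a_r,\ a_1-a_{r-1},\ \ldots,\ a_1-a_2)
\]
is lexicographically largest. Since $v(A_1^+)>v(A)$, this choice and \eqref{wall} give $M_1(A_1^+)=0$. So $\delta_1$ maps onto $M_1(A)\ne0$.

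Let $2\le s\le r$, and suppose that $M_{s-1}(A_s^-)\ne0$. Then $w(A_s^-)\le k$ by \eqref{wall}. Compared with $A$, the ordered set $A_s^-$ has the same first element, a smaller $s$-th element, and no larger element in any position. The claim, applied to $A_s^-$ and $s-1$, gives $C$ with $w(C)\le k$, $M_1(C)\ne0$ and
\[
c_1-c_t\ge a_1-a_t\ \text{ for }t>s,\qquad c_1-c_s>a_1-a_s.
\]
Thus $v(C)>v(A)$, a contradiction. Therefore $\delta_2,\ldots,\delta_r$ are injective, and Lemma \ref{serre}(ii) provides the summand.
\end{proof}

One more condition singles out the symmetric powers.

\begin{cor}\label{sym}
Let $r\ge3$ and $0\le k\le d-1$. A vector bundle $F$ is a direct sum of twists of $\OO,\QQ,\ldots,S^k\QQ$ if and only if it satisfies the conditions of Theorem \ref{general} and $H^d_*(F\otimes\Sc_{(d,1,1)}\QQ\dual)=0$.
\end{cor}
\begin{proof}
Let $\lambda_r=0$. We must show that $\Sc_\lambda\QQ$ satisfies the new condition if and only if $\lambda_2=0$. The weight of the test bundle is $(0,\ldots,0,-1,-1,-d)$.

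If $\lambda_2=0$, Pieri's rule shows that every summand $\Sc_\nu\QQ$ of the product has $\nu_{r-1}\le-1$ and $\nu_r\ge-d$. So the condition holds by Lemma \ref{bott}(ii).

If $\lambda_2>0$, define $\nu$ by subtracting $1$ from each of the last two nonzero entries of $\lambda$, and $d$ from $\lambda_r$. Filling the three rows of $\lambda/\nu$ with $(1)$, $(2)$ and $(1,\ldots,1,3)$ gives a Littlewood--Richardson tableau of content $(d,1,1)$. So $\Sc_\nu\QQ$ occurs in the product. As $\nu_{r-1}-\nu_r\ge d$, the condition fails.
\end{proof}

The bound on $k$ cannot be improved with these test bundles.

\begin{prop}\label{range}
Let $k\ge d$. No set of conditions $H^j_*(F\otimes\Sc_\mu\QQ)=0$, finite or not, characterizes $\A_k$ or the direct sums of twists of $\OO,\ldots,S^k\QQ$.
\end{prop}
\begin{proof}
It is enough to see that a condition failed by $S^{k+1}\QQ$ is also failed by some $S^e\QQ$ with $0\le e\le d$. This is clear for $j=0$ and $j=rd$. Otherwise, by Lemma \ref{bott}, $j=(r-i)d$ with $0<i<r$, and $S^{k+1}\QQ\otimes\Sc_\mu\QQ$ has a summand $\Sc_\nu\QQ$ with $\nu_i-\nu_{i+1}\ge d$. Put $e=\min(d,\nu_i-\mu_i)$. By Pieri's rule, adding $e$ to $\mu_i$ gives the weight of a summand of $S^e\QQ\otimes\Sc_\mu\QQ$. Since $\mu_{i+1}\le\nu_{i+1}$, we have $\mu_i+e-\mu_{i+1}\ge d$. So $S^e\QQ$ fails the condition.
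\end{proof}

\section{Powers of arbitrary order}

To go beyond $k=d-1$ we change the test bundles. In this section $k\ge2$ is arbitrary; the cases $k=0,1$ are covered by Theorem \ref{general}.

\subsection{Schur complexes}

Let $\Lambda_k$ be the finite set of weights $\lambda$ with $\lambda_1=k$ and $\lambda_r\ge0$. Every $\Sc_\nu\QQ\in\A_k$ is a twist of $\Sc_\lambda\QQ$ for exactly one $\lambda\in\Lambda_k$. We denote conjugate partitions by a prime.

For $\lambda\in\Lambda_k$, the Schur complex $K^\lambda_\bullet$ of the surjection $V\otimes\OO\to\QQ$ gives an exact sequence (see \cite{ABW} or \cite[Section 2.4]{We})
\begin{equation}\label{schur}
0\to\Sc_{\lambda'}\s\dual\to K^\lambda_{|\lambda|}\to\dots\to K^\lambda_1\to K^\lambda_0=\Sc_\lambda\QQ\to0,\qquad
K^\lambda_p=\bigoplus_{|\alpha|=p}\Sc_{\alpha'}V\otimes\Sc_{\lambda/\alpha}\QQ.
\end{equation}
The first term is zero if $k>d$. Each $K_p^\lambda$ is a sum of bundles $\Sc_\nu\QQ$, where $\nu$ is a partition contained in $\lambda$ and $|\nu|=|\lambda|-p$. In particular $K^\lambda_p\in\A_k$.

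\begin{defn}
We set $Y_\lambda=\ker(K_1^\lambda\to K_0^\lambda)$ and $T_\lambda=\ker(K_2^\lambda\to K_1^\lambda)$. Explicitly, $T_\lambda$ is the homogeneous bundle
\[
\textstyle T_\lambda=\ker\Big(\big(\bigwedge^2V\otimes\Sc_{\lambda/(2)}\QQ\big)\oplus\big(S^2V\otimes\Sc_{\lambda/(1,1)}\QQ\big)\longrightarrow V\otimes\Sc_{\lambda/(1)}\QQ\Big).
\]
\end{defn}

For a vector bundle $F$, let $\mathcal H_p^\lambda(F)$ be the $p$-th homology of the complex $H^0(F\otimes K^\lambda_\bullet)$. From $0\to T_\lambda\to K_2^\lambda\to Y_\lambda\to0$ we get an exact sequence
\begin{equation}\label{H1}
0\longrightarrow\mathcal H_1^\lambda(F)\longrightarrow H^1(F\otimes T_\lambda)\longrightarrow H^1(F\otimes K_2^\lambda).
\end{equation}

\begin{lem}\label{homology}
Let $\lambda\in\Lambda_k$ and $w(\kappa)\le k$. Then $\mathcal H_1^\lambda(\Sc_\kappa\QQ\dual)=0$. Moreover $\mathcal H_0^\lambda(\Sc_\kappa\QQ\dual)\ne0$ if and only if $\kappa=\lambda$.
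\end{lem}
\begin{proof}
If $\kappa_1>k$, the whole complex is zero by Lemma \ref{bott}(iv). If $\kappa=\lambda$, its terms of positive degree are zero, since $H^0(\Sc_\nu\QQ)=0$ for $|\nu|<0$, and its term of degree zero is $\K$. So assume $\kappa_1\le k$ and $\kappa\ne\lambda$. We must show that $\mathcal H_0^\lambda$ and $\mathcal H_1^\lambda$ vanish.

By \eqref{sections}, the complex is obtained from the Schur complex of the generic map $V\otimes R\to U\otimes R$ by tensoring with $\Sc_\kappa U^*$ and taking invariants. This is functorial in $V$. So the complex for $V$ is a direct summand of the complex for any larger vector space, and we may assume $d\ge k$.

By \eqref{LR} and Lemma \ref{bott}(iii), the bundles $\Sc_\kappa\QQ\dual\otimes K_p^\lambda$ now have no higher cohomology. Hence \eqref{schur} gives
\[
\mathcal H_p^\lambda(\Sc_\kappa\QQ\dual)=H^{|\lambda|-p}(\Sc_\kappa\QQ\dual\otimes\Sc_{\lambda'}\s\dual).
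\]
The entries in Bott's algorithm are $a-1-\kappa_a$ for $a=r,\ldots,1$, followed by $\lambda'_b-b$ for $b=1,\ldots,d$. All of them are at least $-d$.

By \cite[I.(1.7)]{Mac}, the integers $\ge-d$ that are not of the form $\lambda'_b-b$ are exactly the numbers $c-1-\lambda_c$ with $c\ge1$, where $\lambda_c=0$ for $c>r$. Also, $c-1-\lambda_c<\lambda'_b-b$ if and only if $b\le\lambda_c$. So if $\mathcal H_p^\lambda\ne0$, there are integers $1\le c_1<\dots<c_r$ with
\[
\kappa_a-a=\lambda_{c_a}-c_a\ \text{ for all }a,\qquad p=|\lambda|-\sum_a\lambda_{c_a}.
\]
If $c_1=1$, then $\kappa_1=k$, and hence $\kappa_r\ge0$. This forces $c_r\le r$, so $\kappa=\lambda$, which we excluded. Thus $c_1>1$, and $p\ge\lambda_1\ge2$.
\end{proof}

\subsection{The characterization}

The proof of the next theorem uses minimal approximations, in the sense of M.~Auslander and S.~Smal\o\ \cite{AS}.

\begin{thm}\label{all}
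Let $k\ge2$. A vector bundle $F$ on $\G$ belongs to $\A_k$ if and only if
\[
H^1_*(F\otimes T_\lambda)=0\quad\text{for all }\lambda\in\Lambda_k.
\]
In particular, a vector bundle $F$ on $\G(1,n)$ is a direct sum of twists of $\OO,\QQ,\ldots,S^k\QQ$ if and only if $H^1_*(F\otimes T_{(k,b)})=0$ for $b=0,\ldots,k$.
\end{thm}
\begin{proof}
The conditions are necessary by \eqref{H1}, Lemma \ref{homology} and Lemma \ref{bott}(i). Assume that they hold.

The finitely many modules $H^0_*(F\otimes\Sc_\lambda\QQ)$, $\lambda\in\Lambda_k$, are finitely generated over $H^0_*(\OO)$. So there is a map $P\to F$ with $P\in\A_k$ such that $H^0(P\otimes E)\to H^0(F\otimes E)$ is onto for all $E\in\A_k$. Choose one with $P$ of least rank. The map is surjective, because $\A_k$ contains all line bundles. Let $N$ be its kernel, and suppose $N\ne0$.

Choose a weight $\lambda$ with $w(\lambda)\le k$ and $H^0(N\otimes\Sc_\lambda\QQ)\ne0$, with $|\lambda|$ minimal. After twisting $N$, $P$ and $F$, we may assume $\lambda\in\Lambda_k$. Then $H^0(N\otimes K_1^\lambda)=0$.

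Take a nonzero $\sigma\in H^0(N\otimes K^\lambda_0)$, and regard it as a map $\Sc_\lambda\QQ\dual\to P$. Its components in the summands of $P$ isomorphic to $\Sc_\lambda\QQ\dual$ are zero. Otherwise $\sigma$ would be a split injection, and $P\to F$ would factor through its cokernel, contradicting the choice of $P$. By Lemma \ref{homology} it follows that $\sigma=\partial\tau$ for some $\tau\in H^0(P\otimes K_1^\lambda)$, where $\partial$ is the differential of $K^\lambda_\bullet$.

The image of $\tau$ in $H^0(F\otimes K_1^\lambda)$ is a cycle. By the hypothesis and \eqref{H1}, it is the boundary of an element of $H^0(F\otimes K_2^\lambda)$. Lift this element to $\rho\in H^0(P\otimes K_2^\lambda)$. Then $\tau-\partial\rho\in H^0(N\otimes K_1^\lambda)=0$. Hence $\sigma=\partial\partial\rho=0$, a contradiction. So $N=0$ and $F\simeq P$.
\end{proof}

\begin{cor}\label{finite}
Let $E_1,\ldots,E_m$ be any bundles of the form $\Sc_\nu\QQ$, for instance $\OO,\QQ,\ldots,S^k\QQ$, and let $k\ge2$ bound their widths. A vector bundle $F$ is a direct sum of twists of $E_1,\ldots,E_m$ if and only if:
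\begin{description}
\item[(a)] $H^1_*(F\otimes T_\lambda)=0$ for all $\lambda\in\Lambda_k$;
\item[(b)] $H^1_*(F\otimes Y_\lambda)=0$ for those $\lambda\in\Lambda_k$ such that $\Sc_\lambda\QQ\dual$ is not a twist of any $E_i$.
\end{description}
\end{cor}
\begin{proof}
By Theorem \ref{all}, (a) means that $F\in\A_k$. For such $F$ we have $H^1_*(F\otimes K_1^\lambda)=0$, so $H^1(F(l)\otimes Y_\lambda)=\mathcal H_0^\lambda(F(l))$. By Lemma \ref{homology}, this is nonzero exactly when $\Sc_\lambda\QQ\dual$ is a summand of $F(l)$.
\end{proof}

\section{Final remarks}

\begin{remark}
One might hope that the points $(i,j)$ with $j\ne n-1$ characterize the sums of twists of symmetric powers of all orders on $\G(1,n)$. They do not. By Lemma \ref{koszul}(i), $\bigwedge^{n-1}Z$ satisfies all of them. The sections of its pull-back to the frame bundle form the $n$-th syzygy module of $\K$ over $R$. This module is not free, since $R$ has $2n+2$ variables. So $\bigwedge^{n-1}Z\notin\A$.
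\end{remark}

\begin{remark}
The minimality in Theorem \ref{main} refers to the test bundles $S^i\QQ$ used in \cite{AM} and \cite{AT}. Other test bundles can give shorter lists, as Theorem \ref{all} shows. Likewise, exchanging the roles of $\QQ$ and $\s$ in Theorem \ref{split}, a vector bundle $F$ on $\G(1,n)$ splits if and only if
\[
H^1_*(F\otimes\s\dual\otimes\s\dual)=H^2_*(F\otimes\Sc_{(2,1)}\s\dual)=0.
\]
\end{remark}

\begin{remark}
For $r\ge3$ we have not determined the least number of conditions $H^j_*(F\otimes\Sc_\mu\QQ)=0$ that are needed, and we do not claim that the list in Theorem \ref{general} is minimal. For $k=0$, Theorem \ref{split} places this number between $d$ and $2d-1$. Theorem \ref{main} shows that it equals $d$ when $r=2$.
\end{remark}

\begin{thebibliography}{EFW}

\bibitem[ABW]{ABW} K. Akin, D. A. Buchsbaum, J. Weyman, \textit{Schur functors and Schur complexes}, Adv. Math. 44 (1982), 207--278.

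\bibitem[AG]{AG} E. Arrondo, B. Gra\~na, \textit{Vector bundles on $G(1,4)$ without intermediate cohomology}, J. Algebra 214 (1999), 128--142.

\bibitem[AM]{AM} E. Arrondo, F. Malaspina, \textit{Cohomological characterization of vector bundles on Grassmannians of lines}, J. Algebra 323 (2010); arXiv:0902.2897.

\bibitem[AT]{AT} E. Arrondo, A. Tocino, \textit{Cohomological characterization of universal bundles of $\G(1,n)$}, J. Algebra 540 (2019), 206--233; arXiv:2409.18623.

\bibitem[AS]{AS} M. Auslander, S. O. Smal\o, \textit{Preprojective modules over Artin algebras}, J. Algebra 66 (1980), 61--122.

\bibitem[DS]{DS} W. Donovan, E. Segal, \textit{Window shifts, flop equivalences and Grassmannian twists}, Compos. Math. 150 (2014); arXiv:1206.0219.

\bibitem[EFW]{EFW} D. Eisenbud, G. Fl{\o}ystad, J. Weyman, \textit{The existence of equivariant pure free resolutions}, Ann. Inst. Fourier 61 (2011), 905--926; arXiv:0709.1529.

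\bibitem[Fo]{Fo} A. Fonarev, \textit{On minimal Lefschetz decompositions for Grassmannians}, arXiv:1108.2292.

\bibitem[FL]{FL} N. Ford, J. Levinson, \textit{Foundations of Boij--S\"oderberg theory for Grassmannians}, Compos. Math. 154 (2018); arXiv:1609.03446.

\bibitem[Ho]{Ho} G. Horrocks, \textit{Vector bundles on the punctured spectrum of a local ring}, Proc. London Math. Soc. (3) 14 (1964), 689--713.

\bibitem[Mac]{Mac} I. G. Macdonald, \textit{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[Ma]{Ma} F. Malaspina, \textit{A few splitting criteria for vector bundles}, Ric. Mat. 57 (2008), 55--64.

\bibitem[Ot1]{Ot1} G. Ottaviani, \textit{Some extensions of Horrocks criterion to vector bundles on Grassmannians and quadrics}, Ann. Mat. Pura Appl. (4) 155 (1989), 317--341.

\bibitem[Ot2]{Ot2} G. Ottaviani, \textit{Vector bundles without intermediate cohomology and the trichotomy result}, arXiv:2402.07254.

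\bibitem[We]{We} J. Weyman, \textit{Cohomology of vector bundles and syzygies}, Cambridge Tracts in Mathematics 149, Cambridge University Press, 2003.

\end{thebibliography}

\end{document}
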